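# Pro-p completions of 3-manifold groups and Poincaré duality pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilkes proved that the profinite completion of a compact aspherical 3-manifold with incompressible boundary is a profinite PD³ pair. We prove that the pro-$p$ completion of every compact orientable 3-manifold group, at every prime $p$, is a free pro-$p$ product of PD³ pairs, PD³ groups, finite cyclic and quaternion groups, and a free group. This answers a question of Hillman and Kochloukova, and shows that every pro-$p$ link group has cohomological dimension at most 2. We also extend Wilkes' theorem to pro-$\pi$ completions, under a residual hypothesis that always holds when $\pi$ is the set of all primes.

## 1. Introduction

Let $\pi$ be a set of primes and let $p\in\pi$. Let $M$ be a compact connected 3-manifold and $G$ the pro-$\pi$ completion of $\pi_1M$. Let $\mathcal S=(S_j)$ be the family of closures in $G$ of the images of the fundamental groups of the boundary components. Put

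$$R=\mathbb Z_p[[G]],\qquad Y=\bigsqcup_j G/S_j,\qquad \Delta_Y=\ker(\mathbb Z_p[[Y]]\to\mathbb Z_p).$$

Following Wilkes [W1], $(G,\mathcal S)$ is a *PD³ pair at $p$* if $\Delta_Y$ has a resolution of length 2 by finitely generated projective $R$-modules, and $\operatorname{Ext}^i_R(\Delta_Y,R)$ is $\mathbb Z_p$ for $i=2$ and zero otherwise. The pair is *orientable* if $G$ acts trivially on this $\mathbb Z_p$. If $\mathcal S$ is empty, we require instead that $G$ be a *PD³ group*: the same conditions hold for the module $\mathbb Z_p$, with 3 in place of 2.

### Previous results

* If $M$ is aspherical with incompressible boundary and $\pi$ is the set of all primes, then $(G,\mathcal S)$ is a PD³ pair at every prime [W1, Theorem 6.21]. For other $\pi$, Wilkes assumes cohomological goodness [W1, Theorem 6.9], and notes that the pro-$\pi$ topology of a 3-manifold group can behave very badly.
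* For orientable PD³ groups and $\pi=\{p\}$, the best result I know is due to Kochloukova and Zalesskii [KZ] (see also Weigel [We]), as sharpened by Hillman and Kochloukova [HK, Theorem A]. The completion is finite cyclic or quaternion, or is a PD³ group, or is $\mathbb Z_p$ or infinite dihedral, or has open subgroups of unbounded deficiency. No structure is obtained in the last case. Whether $3<\operatorname{cd}G<\infty$ can occur is stated as open in [HK, §4].
* For links whose linking diagram is irreducible modulo $p$, Blomer, Linnell and Schick [BLS] showed that the link group and its pro-$p$ completion have the same mod $p$ cohomology.

### New results

A finitely generated pro-$p$ group has a *Grushko decomposition*

$$G=G_1\amalg\dots\amalg G_n\amalg F,\tag{1}$$

where $F$ is free and each $G_i$ is nontrivial, freely indecomposable and not isomorphic to $\mathbb Z_p$.

**Theorem A.** *Let $M$ be any compact connected orientable 3-manifold and $p$ any prime. Let (1) be a Grushko decomposition of the pro-$p$ completion $G$ of $\pi_1M$. Let $\mathcal T_i$ consist of one point stabiliser from each non-free $G_i$-orbit in $Y$. Then $\mathcal T_i$ is finite, and for each $i$ exactly one of the following holds.*

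* *(a) $\mathcal T_i$ is empty and $G_i$ is finite cyclic or generalised quaternion.*
* *(b) $\mathcal T_i$ is empty and $G_i$ is an orientable PD³ group.*
* *(c) $\mathcal T_i$ is nonempty and $(G_i,\mathcal T_i)$ is an orientable PD³ pair.*

*The same holds if $(M,\partial M)$ is a finite connected orientable Poincaré pair of dimension 3, or if $M=K(\Gamma,1)$ and $\partial M=\emptyset$, with $\Gamma$ an orientable discrete PD³ group.*

There is no hypothesis of asphericity, incompressibility, goodness or residual finiteness.

**Corollary B.** *In the situation of Theorem A:*

1. *$G$ is of type $\mathrm{FP}_\infty$ and has an open subgroup of cohomological dimension at most 3. In particular, $3<\operatorname{cd}G<\infty$ is impossible.*
2. *Suppose that no boundary component is a sphere. Then $(G,\mathcal S)$ is a PD³ pair if and only if $G$ is infinite, freely indecomposable and not $\mathbb Z_p$.*
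3. *Each $S_j$ is a free pro-$p$ product of a free group and finitely many orientable PD² groups.*
4. *If $M$ is the exterior of any link in $S^3$, then $\operatorname{cd}G\le2$.*

**Theorem C.** *Let $M$ be a compact connected aspherical 3-manifold, not a ball, with incompressible (possibly empty) boundary. Let $p\in\pi$, and assume that $M$ is orientable if $2\notin\pi$. Put $N=M$ if all boundary components have Euler characteristic zero, and let $N$ be the double of $M$ otherwise.*

*Suppose that $\pi_1N$ has a residually $p$ normal subgroup whose quotient is a finite $\pi$-group. Then the pro-$\pi$ completion $(G,\mathcal S)$ of $M$ is a PD³ pair at $p$. Moreover, $H^*(G,B)\cong H^*(\pi_1M,B)$ for every finite $p$-primary $G$-module $B$.*

The group $\pi_1N$ is virtually residually $p$ for every $p$, by [AF], [Ko] and virtual fibring; see the introduction of [W2]. So Wilkes' theorem is the case of Theorem C in which $\pi$ contains all primes. At the other extreme, if $M$ is closed and aspherical and $\pi_1M$ is residually $p$, then its pro-$p$ completion is a PD³ group, without passing to a cover.

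### The method, and its relation to earlier work

The first ingredient is that every direct decomposition of the augmentation ideal of a finitely generated pro-$p$ group comes from a free product (Corollary 3.4). This was stated in a 2013 preprint of Wingberg [Wi], as part of a pro-$p$ Stallings theorem. The later paper [WZ] still records the absence of such a theorem.

Two steps in the proof of [Wi, Lemma 1.11] are not justified. A subspace is assumed to be defined over $\mathbb F_p$, and a quotient module is identified using only the isomorphism type of the submodule. Our Lemma 3.1 supplies both steps, by differentiating along characters. The rest of §3 has the same plan as [Wi], namely descent to open subgroups and Green's theorem. We prove it in full and use no result of [Wi].

The second ingredient is a treatment of torsion that needs no accessibility theorem (§§4–5). The third recovers the duality and the peripheral structure of each factor (§6). It adapts the stable isomorphism that Turaev [T] used for discrete Poincaré complexes.

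## 2. Preliminaries

Write $k=\mathbb F_p$, $\Lambda_G=k[[G]]$ and $R_G=\mathbb Z_p[[G]]$. The augmentation ideals are $I_G$ and $J_G$, and $\varepsilon$ denotes augmentation. We drop subscripts when the group is clear. Subgroups of profinite groups are closed, modules are profinite unless stated otherwise, and maps are continuous.

For $H\le G$, the ring $\Lambda_G$ is free over $\Lambda_H$. Thus induction is exact and faithful, and $\operatorname{Ind}_H^GI_H=\Lambda_GI_H$. The same holds over $\mathbb Z_p$. We identify derivations $G\to B$ with module maps from the augmentation ideal to $B$. In particular, $\operatorname{Hom}(I_G,k)=H^1(G,k)$.

If $p^\infty$ divides the order of $H$, then $\Lambda_G$ and $R_G$ have no nonzero $H$-invariants (compare [W1, Proposition B.1]). If $G$ is finitely generated and $H^1(G,\Lambda_G)=0$, then $H^1(G,R_G)=0$, because the latter is then a $p$-divisible abelian pro-$p$ group.

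Now let $G$ be pro-$p$. Its completed group rings are local, projective modules are free, and $I/I^2=G/\Phi(G)$. We use the following published results.

**(F1)** A homomorphism of pro-$p$ groups that is bijective on $H^1(-,k)$ and injective on $H^2(-,k)$ is an isomorphism. In positive degrees, the mod $p$ cohomology of a finite free product is the direct sum of the cohomologies of its factors [NSW, §§1.6, 4.1].

It follows that $G=H_1\amalg\dots\amalg H_r$ if and only if $I_G=\bigoplus\Lambda I_{H_j}$, and that in this case $J_G=\bigoplus RJ_{H_j}$. Indeed, a derivation on a free product can be prescribed independently on the factors. The converse follows from (F1) and the formula $H^i(G,k)=\operatorname{Ext}^{i-1}(I_G,k)$.

**(F2)** Let $G=G_1\amalg\dots\amalg G_r$. Then $G_i\cap gG_jg^{-1}=1$ unless $i=j$ and $g\in G_i$. A finitely generated subgroup $S$ is the free product of a free group and the groups $S\cap gG_ig^{-1}$, where $g$ runs over suitable representatives of $S\backslash G/G_i$. Only finitely many of these groups are nontrivial. See [HR] and [RZ, §9.1].

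So the conjugates of the $G_i$ in (1) are exactly the maximal nontrivial finitely generated freely indecomposable subgroups not isomorphic to $\mathbb Z_p$. Automorphisms of $G$ permute them.

**(F3)** A finitely generated pro-$p$ group with a free subgroup of index $p$ has the form $F_0\amalg(\mathbb Z/p\times F_1)\amalg\dots\amalg(\mathbb Z/p\times F_r)$, with all $F_j$ free [Sch].

**(F4)** A mod $p$ cohomology class of a finite group that vanishes on all elementary abelian $p$-subgroups is nilpotent [Q].

We also need Fitting's lemma. Let $G$ be finitely generated, let $K/k$ be a finite extension, and let $X$ be a finitely generated $K[[G]]$-module. Its *top* is $\overline X=X/IX$. Let $\overline E$ be the image of $E=\operatorname{End}(X)$ in $\operatorname{End}(\overline X)$.

The quotients $X/I^nX$ are finite and have inverse limit $X$. So $E$ is profinite, and an element of $E$ is invertible exactly when it is invertible on the top. For $f\in E$, the sequence $f^{n!}$ converges to an idempotent, so idempotents lift from $\overline E$ to $E$. Thus $X$ is a finite direct sum of indecomposables, and a nonzero $X$ is indecomposable exactly when $E$, or equivalently $\overline E$, is local.

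## 3. Summands of the augmentation ideal

In 3.1–3.4, $G$ is a finitely generated pro-$p$ group.

**Lemma 3.1.** *Let $K/k$ be a finite extension, and let $I$ be the augmentation ideal of $\Lambda=K[[G]]$. Let $L$ be a direct summand of $I$ with no nonzero free summand.*

* *(a) The subspace $\overline L$ of $I/I^2=K\otimes G/\Phi(G)$ is invariant under the Frobenius automorphism of $K$.*
* *(b) If $K=k$ and $U$ is the preimage of $\overline L$ in $G$, then $L\subseteq\Lambda I_U$.*

*Proof.* For an additive character $\chi\colon G\to K$, let $\partial_\chi$ be the continuous $K$-linear operator on $\Lambda$ with $\partial_\chi(g)=\chi(g)g$. It satisfies the Leibniz rule, and $\partial_\chi^p=\partial_{\chi^p}$. The restriction of $\varepsilon\partial_\chi$ to $I$ is the module map $I\to K$ corresponding to $\chi$.

Call a continuous $K$-linear map $\nabla\colon L\to L$ a *$\chi$-connection* if

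$$\nabla(\lambda x)=\partial_\chi(\lambda)x+\lambda\nabla(x)\qquad(\lambda\in\Lambda,\ x\in L).$$

Let $e\colon I\to L$ be a projection. If $\chi(L)=0$, then $\partial_\chi L\subseteq I$, and $e\partial_\chi$ is a $\chi$-connection.

Let $T$ be the sum of the images of all module maps $L\to\Lambda$. Then $L\subseteq T$. Also $T\subseteq I$, because a map whose image is not in $I$ is onto and would give $L$ a free summand.

Suppose that $L$ has a $\chi$-connection $\nabla$. For each module map $\varphi\colon L\to\Lambda$, the map $\partial_\chi\varphi-\varphi\nabla$ is again $\Lambda$-linear. Hence

$$\partial_\chi T\subseteq T.\tag{2}$$

In particular $\varepsilon\partial_\chi L=0$. So $L$ has a $\chi$-connection if and only if $\chi(L)=0$.

(a) By the Leibniz formula, the $p$-th power of a $\chi$-connection is a $\chi^p$-connection. So the annihilator of $\overline L$ is Frobenius invariant, and therefore so is $\overline L$.

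(b) Every function $f\colon G/U\to k$ is a polynomial in the characters that annihilate $L$. By (2), the operator $g\mapsto f(gU)g$ preserves $T$. Take $f$ to be the indicator function of a coset, and apply $\varepsilon$. Since $T\subseteq I$, that coset has coefficient zero in the image in $k[G/U]$ of every element of $T$. Thus $T\subseteq\ker(\Lambda\to k[G/U])=\Lambda I_U$. ∎

The hypothesis on free summands is needed. If $p$ is odd and $G$ is free on $x,y$, then (b) fails for the summand generated by $(y-1)+(x-1)^2$.

From now on $\Lambda=k[[G]]$.

**Lemma 3.2.** *If $U$ is open in $G$ and $L$ is an indecomposable summand of $I_U$, then $\Lambda L=\operatorname{Ind}_U^GL$ is indecomposable.*

*Proof.* This is clear if $L$ is free, so assume that it is not. We first show that the residue field $K$ of the local ring $\operatorname{End}(L)$ is $k$.

Let $n=[K:k]$. The Frobenius $\sigma$ of the first factor permutes the $n$ primitive idempotents of $K\otimes_kK$ cyclically. Lift one of them to an idempotent $e$ of $K\otimes\operatorname{End}(L)=\operatorname{End}(K\otimes L)$. If $n>1$, then $\sigma(e)e$ lies in the radical, so it is nilpotent on the top.

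The module $K\otimes L$ has no free summand, since its maps to $K[[U]]$ are $K$-linear combinations of maps $L\to\Lambda_U$. Apply Lemma 3.1(a) to $e(K\otimes L)$. It shows that $e$ and $\sigma(e)$ have the same nonzero image on the top. So $\sigma(e)e$ acts there as $e$, and is not nilpotent. Hence $n=1$.

The rest is Green's indecomposability theorem (see [Ma] for profinite groups); here is the argument. By induction along a subnormal series, it suffices to prove the following. If $[W:V]=p$ and $\operatorname{End}_V(X)$ is local with residue field $k$, then so is $E=\operatorname{End}_W(\operatorname{Ind}X)$.

By Frobenius reciprocity, $E$ is graded by $W/V$, with identity component $\operatorname{End}_V(X)$. Since this component is local, the non-invertible elements in each degree form a subspace. The sum of these subspaces is an ideal $\mathfrak n$.

A homogeneous element of $\mathfrak n$ has its $p$-th power in the radical of $\operatorname{End}_V(X)$, so it is nilpotent on the top. A finite-dimensional algebra spanned by nilpotent elements is nilpotent. Thus $\mathfrak n$ has nilpotent image in $\overline E$, and lies in the radical of $E$. Finally, $E/\mathfrak n$ is either $k$ or $k[t]/(t^p-a)=k[t]/(t-a)^p$ for some $a\in k^\times$. Both are local with residue field $k$. ∎

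**Theorem 3.3.** *If $I_G=L\oplus L'$, then $I_G=\Lambda I_H\oplus L'$ for some finitely generated subgroup $H$.*

*Proof.* We can replace the indecomposable summands of $L$ one at a time, since $\Lambda I_{\langle H_1,H_2\rangle}=\Lambda I_{H_1}+\Lambda I_{H_2}$. So assume that $L$ is indecomposable. Let $q\colon I_G\to L$ be the projection along $L'$. If $L\cong\Lambda$, choose $x\in G$ such that $q(x-1)$ generates $L$, and take $H=\langle x\rangle$.

Otherwise put $m=\dim\overline L$. We construct open subgroups $G=U_0\ge U_1\ge\cdots$ and indecomposable summands $L_n$ of $I_{U_n}$ such that $q$ maps $\Lambda L_n$ isomorphically onto $L$. Denote the inverse by $s_n$. Start with $L_0=L$.

Given $L_n$, note that it is not free and that its top has dimension $m$. Let $U_{n+1}$ be the preimage in $U_n$ of $\overline{L_n}\subseteq U_n/\Phi(U_n)$. Write $I_{U_{n+1}}=\bigoplus_jX_j$ with each $X_j$ indecomposable. By Lemma 3.1(b),

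$$s_n(L)\subseteq\Lambda I_{U_{n+1}}=\bigoplus_j\Lambda X_j.$$

Hence $\mathrm{id}_L=\sum_jq\circ\mathrm{pr}_j\circ s_n$. Since $\operatorname{End}(L)$ is local, some term is invertible. For that $j$, the map $q\colon\Lambda X_j\to L$ is a split surjection. By Lemma 3.2 it is an isomorphism. Put $L_{n+1}=X_j$.

Let $H=\bigcap U_n$. Then $H/\Phi(H)=\varprojlim U_n/\Phi(U_n)$, and the image of $H$ in each term has dimension at most $m$. So $H$, and hence the module $\Lambda I_H$, is generated by at most $m$ elements.

Let $s$ be an accumulation point of $(s_n)$ in the compact space $\operatorname{Hom}(L,I_G)$. Then $qs=\mathrm{id}_L$ and $s(L)\subseteq\bigcap\Lambda I_{U_n}=\Lambda I_H$. Therefore

$$\Lambda I_H=s(L)\oplus(L'\cap\Lambda I_H).$$

The first summand already needs $m$ generators. By Nakayama's lemma, the second is zero. ∎

Applying the theorem to each summand in turn, and using (F1), gives the following.

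**Corollary 3.4.** *If $I_G=L\oplus L'$, then $G=H\amalg H'$ with $\Lambda I_H\cong L$ and $\Lambda I_{H'}\cong L'$. A subgroup $C$ is a free factor of $G$ if and only if $\Lambda I_C$ is a direct summand of $I_G$.*

For any pro-$p$ group $H$, put

$$\mathcal P(H)=\{\varepsilon\circ d: d\in\operatorname{Hom}(I_H,\Lambda_H)\}\subseteq H^1(H,k).$$

This is nonzero exactly when $I_H$ has a free summand. For finitely generated $H$, Corollary 3.4 shows that this happens exactly when $H$ has a free factor $\mathbb Z_p$.

**Lemma 3.5.**

* *(a) A character $I_H\to k$ that factors through a projective module lies in $\mathcal P(H)$. In particular, restriction maps $\mathcal P(H)$ into $\mathcal P(H')$ for every $H'\le H$.*
* *(b) If $U$ is open in $H$ and $\mathcal P(U)=0$, then $\mathcal P(H)=0$.*
* *(c) In (1), let $\widetilde G$ be the normal closure of $G_1,\dots,G_n$. Then $\widetilde G$ is characteristic, $G/\widetilde G$ is free, and $\mathcal P(\widetilde G)=0$.*
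* *(d) Let $G$ be a finitely generated profinite group with $H^1(G,\Lambda_G)\ne0$. For every sufficiently small open normal subgroup $U$, the maximal pro-$p$ quotient $U(p)$ has a free factor $\mathbb Z_p$.*

*Proof.* (a) A map from a projective module to $k$ lifts to $\Lambda_H$. Also, $\Lambda_H$ is projective over $\Lambda_{H'}$.

(b) Let $r=[H:U]$. As $U$-modules, $\Lambda_H\cong\Lambda_U^r$ and $I_H\cong I_U\oplus\Lambda_U^{r-1}$. If $\mathcal P(U)=0$, any map $I_H\to\Lambda_H$ sends $I_U$ into the radical of $\Lambda_U^r$. Its image in the top $k^r$ then has dimension at most $r-1$, so it is not onto.

(c) The first two assertions follow from (F2) and (1). No $G_i$ has a free factor $\mathbb Z_p$, so $\mathcal P(G_i)=0$. By (a), an element of $\mathcal P(\widetilde G)$ vanishes on all conjugates of the $G_i$. These generate $\widetilde G$.

(d) Let $d$ represent a nonzero class in $H^1(G,\Lambda_G)=\varprojlim H^1(G,k[G/U])$. Its image in $H^1(G,k[G/U])\cong H^1(U,k)$ is nonzero for all small $U$. This image is the augmentation of the derivation obtained by restricting $d$ to $U$ and projecting $\Lambda_G\to\Lambda_U$. Push that derivation forward to $\Lambda_{U(p)}$. It factors through $U(p)$, because $\Lambda_{U(p)}\rtimes U(p)$ is pro-$p$. Hence $\mathcal P(U(p))\ne0$. ∎

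## 4. Extensions of degree $p$

Say that a pro-$p$ group *splits* if it is a nontrivial free product or is isomorphic to $\mathbb Z_p$. The torsion-free case of the next lemma is due to Serre and to Weigel and Zalesskii; see [WZ].

**Lemma 4.1.** *Let $W$ be a finitely generated pro-$p$ group. Let $V$ be a subgroup of index $p$ that contains every element of order $p$. If $V$ splits, then so does $W$.*

*Proof.* **Step 1: a $\Lambda_W$-module $X$ that is free over $V$ is free over $W$.**

Let $y\in H^2(W,k)$ be inflated from a generator of $H^2(W/V,k)$. The compact set $\{w^p:w\notin V\}$ does not contain 1, so it misses some open normal subgroup $U$ of $W$ contained in $V$. Every elementary abelian subgroup of $W/U$ then lies in $V/U$. By (F4), $y$ is nilpotent.

Let $B$ be the discrete Pontryagin dual of $X$. Since $H^j(V,B)=0$ for $j>0$, inflation identifies $H^*(W/V,B^V)$ with $H^*(W,B)$. So multiplication by $y$ is injective in positive degrees. Thus $H^1(W,B)=0$, and $X$ is free.

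**Step 2: a criterion for free products.**

Let $H$ be a finitely generated pro-$p$ group with subgroups $H_1,\dots,H_r$, where $r\ge1$. Put $X=\ker(\bigoplus k[[H/H_j]]\to k)$. There is an exact sequence

$$H^1(H,k)\to\bigoplus H^1(H_j,k)\to\operatorname{Ext}^1(X,k)\to H^2(H,k)\to\bigoplus H^2(H_j,k).$$

So $X$ is free exactly when the first map is onto and the last is injective. This holds exactly when $H=H_1\amalg\dots\amalg H_r\amalg F$ with $F$ free. For the nontrivial direction, take $F$ free on lifts of a basis of the cokernel of $\bigoplus H_j/\Phi(H_j)\to H/\Phi(H)$, and apply (F1).

**Step 3: conclusion.**

If $V$ is free, then $I_W$ is free over $V$. By Step 1, $W$ is a nontrivial free group, so it splits.

Otherwise take a Grushko decomposition $V=V_1\amalg\dots\amalg V_n\amalg F$ with $n\ge1$. By (F2), $W$ acts by conjugation on the set $\Omega$ of $V$-conjugates of the $V_i$. Write $\Omega=\bigsqcup_jW/W_j$, where the $W_j$ are normalisers of orbit representatives. As a $V$-space, $\Omega=\bigsqcup_iV/V_i$.

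By Step 2, $\ker(k[[\Omega]]\to k)$ is free over $V$. By Step 1 it is free over $W$. By Step 2 again, $W$ is the free product of the $W_j$ and a free group. This decomposition is nontrivial, since $\Omega$ has more than one point. ∎

## 5. Torsion

Let $(M,\partial M)$ be as in Theorem A or Theorem C, let $\Gamma=\pi_1M$, and let $G$ be its pro-$\pi$ completion. Tensor the equivariant chain complexes of the universal cover with $R$ over $\mathbb Z\Gamma$. For a discrete PD³ group, use a finite projective resolution instead. This gives finite complexes $\mathcal C(M)$ and $\mathcal C(M,\partial M)$ of finitely generated projective $R$-modules.

An open subgroup $U$ of $G$ that is subnormal is the pro-$\pi$ completion of its preimage $\Gamma_U$. Taking the limit over open normal subgroups gives

$$H_0(M;R)=\mathbb Z_p,\qquad H_1(M;R)=\varprojlim H_1(\Gamma_U,\mathbb Z_p)=\varprojlim H_1(U,\mathbb Z_p)=0.\tag{3}$$

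So $\mathcal C_2\to\mathcal C_1\to\mathcal C_0$ is the beginning of a projective resolution of $\mathbb Z_p$. In degrees 0 and 1, the homology and cohomology of $M$ with coefficients in a profinite $R$-module agree with those of $G$.

For the rest of this section and in §6, assume the hypotheses of Theorem A.

**Lemma 5.1.** *Let $W$ be an open subgroup of a free factor of $G$. If a subgroup $C$ of order $p$ is a retract of $W$, then it is a free factor of $W$.*

*Proof.* **Reduction to the closed case.** If $\partial M\ne\emptyset$, then $M$ is a retract of its double, which is a closed orientable Poincaré complex [Wa]. So in every case the given free factor is a retract of the pro-$p$ completion of a closed example.

Let $V$ be the preimage of $W$ under this retraction. Then $V$ is the pro-$p$ completion of $\pi_1N$ for a closed orientable finite cover $N$, and $V$ retracts onto $C$. By (F2), it suffices to show that $C$ is a free factor of $V$. Write $V=U\rtimes C$, $C=\langle c\rangle$, $R=R_V$ and $\Lambda=\Lambda_V$.

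**A character that does not lift.** There is a commutative diagram with exact rows

$$\begin{array}{ccccccccc}
0&\to&\mathbb Z_p[[V/C]]&\to&R&\to&RJ_C&\to&0\\
&&\downarrow\varepsilon&&\downarrow\varepsilon&&\downarrow\theta\\
0&\to&\mathbb Z_p&\xrightarrow{\ p\ }&\mathbb Z_p&\to&k&\to&0.
\end{array}$$

The upper maps are $gC\mapsto g(1+c+\dots+c^{p-1})$ and $r\mapsto r(c-1)$. The map $\theta$ sends $r(c-1)$ to $\varepsilon(r)$ modulo $p$.

By (3), the connecting map

$$H_2(N;RJ_C)\to H_1(N;\mathbb Z_p[[V/C]])=H_1(C,\mathbb Z_p)=C$$

is onto. Choose $z$ mapping to $c$. The Bockstein of $\theta_*z$ is the class of $c$ in $H_1(V,\mathbb Z_p)$. This is nonzero because $C$ is a retract of $V$.

The Poincaré dual of $z$ is represented by a derivation $d\colon V\to RJ_C$. Duality is natural in the coefficients and commutes with connecting maps up to sign. So the character $\chi=\theta d\in H^1(V,k)$ has nonzero Bockstein in $H^2(N;\mathbb Z_p)$. That is, $\chi$ does not lift to a homomorphism $V\to\mathbb Z_p$.

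Reduce $d$ modulo $p$. Then $\chi$ factors as

$$I_V\xrightarrow{\ d\ }\Lambda I_C\to k[[V/C]]\to k.$$

If $H\le V$ contains no conjugate of $C$, it acts freely on $V/C$, so $k[[V/C]]$ is free over $H$. Lemma 3.5(a) gives:

$$\text{if }H\text{ contains no conjugate of }C,\text{ then }\chi|_H\in\mathcal P(H).\tag{4}$$

**The character is nonzero on $C$.** Let $\widetilde U$ be as in Lemma 3.5(c). It is normal in $V$. By (4), $\chi|_{\widetilde U}\in\mathcal P(\widetilde U)=0$. So $\chi$ is a character of $V/\widetilde U$, and this group has the form described in (F3).

If $\chi$ killed every subgroup of order $p$ in $V/\widetilde U$, it would factor through a free pro-$p$ group, and would lift to $\mathbb Z_p$. Hence $\chi$ is nonzero on some subgroup $H/\widetilde U$ of order $p$.

By Lemma 3.5(b), $\mathcal P(H)=0$. So by (4), $H$ contains a conjugate $C'$ of $C$. Since $C'\cap U=1$, we have $H=\widetilde UC'$. Therefore $\chi(C')\ne0$, and so $\chi(c)\ne0$.

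**Conclusion.** The restriction of $d$ to the cyclic module $\Lambda I_C=\Lambda(c-1)$ acts on its top as multiplication by $\chi(c)$. It is therefore an automorphism. So $\Lambda I_C$ is a direct summand of $I_V$, and Corollary 3.4 applies. ∎

**Proposition 5.2.** *Let $A$ be one of the factors $G_i$. If $A$ is finite, it is cyclic or generalised quaternion. If $A$ is infinite, it is torsion-free and $H^1(A,R_A)=0$.*

*Proof.* If $A$ is finite, Lemma 5.1 shows that it has no subgroup $\mathbb Z/p\times\mathbb Z/p$. A finite $p$-group with this property is cyclic or generalised quaternion.

Let $A$ be infinite. We claim that no open subgroup of $A$ splits. Otherwise, since $A$ itself does not split, there are open subgroups $V<W$ with $[W:V]=p$ such that $V$ splits and $W$ does not. By Lemma 4.1, some subgroup $C\le W$ of order $p$ is not contained in $V$. Then $C$ is a retract of $W$. By Lemma 5.1 it is a free factor, so $W$ splits. This contradiction proves the claim.

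If $C\le A$ had order $p$, we could choose an open normal subgroup $U$ with $U\cap C=1$. Then $UC$ would split by Lemma 5.1. So $A$ is torsion-free. The claim and Lemma 3.5(d) give $H^1(A,\Lambda_A)=0$, and hence $H^1(A,R_A)=0$. ∎

## 6. Proof of Theorem A

Write $X\sim X'$ if two modules become isomorphic after adding projective modules, not necessarily finitely generated. This relation preserves $\operatorname{Ext}^j(-,B)$ for $j\ge1$.

Let $P^*=\operatorname{Hom}_R(P,R)$, made into a left module using $g\mapsto g^{-1}$. For a finite free presentation $P'\to P\to X\to0$, the *transpose* of $X$ is $\operatorname{Tr}X=\operatorname{coker}(P^*\to P'^*)$. It is well defined up to $\sim$, is additive, and commutes with induction.

**Lemma 6.1.** *Let a pro-$p$ group $H$ act on a profinite space $\Omega$, freely outside a closed invariant subset $\Omega_0$. Then $\mathbb Z_p[[\Omega]]/\mathbb Z_p[[\Omega_0]]$ is projective over $R_H$.*

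*Proof.* The quotient is the inverse limit of the modules $\mathbb Z_p[[\Omega']]$, where $\Omega'$ runs over the invariant clopen sets disjoint from $\Omega_0$. Each of these modules is free, because a free action has a continuous section [RZ, §5.6]. The functor $\operatorname{Tor}_1^{R_H}(k,-)$ commutes with inverse limits, and its vanishing characterises projectivity. ∎

If $\partial M=\emptyset$, put $Y=G$ in this section, so that $\Delta_Y=J_G$. This leaves all the $\mathcal T_i$ empty.

**Step 1: $\operatorname{Tr}J_G\sim\Delta_Y$.**

By (3), the map $\mathcal C_2(M)\to\mathcal C_1(M)$ presents $J_G$. Duality gives a chain homotopy equivalence $\mathcal C(M)^*\simeq\mathcal C_{3-*}(M,\partial M)$. Homotopy equivalent finite projective complexes become isomorphic after adding contractible ones. Hence

$$\operatorname{Tr}J_G\sim\operatorname{coker}\big(\mathcal C_2(M,\partial M)\to\mathcal C_1(M,\partial M)\big).$$

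If $\partial M=\emptyset$, this cokernel is $J_G$. Otherwise $H_0(M,\partial M;R)=0$, so the cokernel is $H_1(M,\partial M;R)\oplus\mathcal C_0(M,\partial M)$. By (3),

$$H_1(M,\partial M;R)=\ker\big(H_0(\partial M;R)\to H_0(M;R)\big)=\Delta_Y.$$

**Step 2: restriction to a factor.**

Each $J_{G_j}$ is finitely presented, since $H^1(G_j,k)$ and $H^2(G_j,k)$ are summands of the corresponding finite groups for $G$. Put $Z_j=\operatorname{Tr}J_{G_j}$. Step 1 and the decomposition (1) give

$$\Delta_Y\sim\bigoplus_j\operatorname{Ind}_{G_j}^GZ_j.\tag{5}$$

In particular, each $Z_j$ is torsion-free, and hence free, over $\mathbb Z_p$.

Fix $A=G_i$ and $Z=Z_i$. By (F2), the two-sided action of $A\times G_j$ on $G$ is free if $j\ne i$, and is free outside $A$ if $j=i$. By Lemma 6.1, the $(A,G_j)$-bimodule $R_G$ is projective if $j\ne i$. If $j=i$, it is the direct sum of $R_A$ and a projective bimodule.

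The tensor product over $G_j$ of a projective bimodule with $Z_j$ is a projective $A$-module, because $Z_j$ is free over $\mathbb Z_p$. Restricting (5) to $A$ therefore gives

$$\Delta_Y|_A\sim Z=\operatorname{Tr}J_A.\tag{6}$$

The $A$-orbits in $G/S_j$ correspond to the double cosets $A\backslash G/S_j$. Since $S_j$ is finitely generated, (F2) shows that only finitely many of them are non-free. So $\mathcal T_i$ is finite.

Choose a partial resolution $P_2\to P_1\to P_0\to\mathbb Z_p\to0$ by finitely generated free $R_A$-modules. We may take $Z=\operatorname{coker}(P_1^*\to P_2^*)$.

**Step 3: finite factors.**

If $A$ is finite, the sequence

$$0\to\mathbb Z_p\to P_0^*\to P_1^*\to P_2^*\to Z\to0$$

is exact. For each $C\le A$ of order $p$, (6) therefore gives

$$\widehat H^{-1}(C,\Delta_Y)\cong\widehat H^{-1}(C,Z)\cong\widehat H^2(C,\mathbb Z_p)\ne0.$$

On the other hand $\widehat H^{-1}(C,\mathbb Z_p[[Y]])=0$, because this holds for finite permutation lattices and passes to inverse limits. If $C$ fixed a point of $Y$, then $\Delta_Y$ would be a $C$-summand of $\mathbb Z_p[[Y]]$, a contradiction. So $A$ acts freely on $Y$. With Proposition 5.2, this gives case (a).

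**Step 4: infinite factors.**

If $A$ is infinite, Proposition 5.2 gives $H^0(A,R_A)=H^1(A,R_A)=0$. So

$$0\to P_0^*\to P_1^*\to P_2^*\to Z\to0$$

is a free resolution. Dualising it again shows that

$$\operatorname{Ext}^1(Z,R_A)=0,\qquad\operatorname{Ext}^2(Z,R_A)=\mathbb Z_p\ \text{ with trivial action}.\tag{7}$$

Let $Y_0$ be the union of the non-free $A$-orbits in $Y$. If there are none, let $Y_0$ be a single orbit. The quotient $\Delta_Y/\Delta_{Y_0}=\mathbb Z_p[[Y]]/\mathbb Z_p[[Y_0]]$ is projective by Lemma 6.1. So $\Delta_{Y_0}\sim Z$, and (7) also holds for $\Delta_{Y_0}$.

The module $\Delta_{Y_0}$ is finitely generated. The groups $\operatorname{Ext}^j(\Delta_{Y_0},k)$ are finite, and they vanish for $j>2$. So its minimal free resolution is finitely generated and has length 2.

If $\mathcal T_i$ is empty, then $\Delta_{Y_0}\cong J_A$. Thus $\mathbb Z_p$ has a finitely generated free resolution of length 3. By (7), $H^2(A,R_A)=0$ and $H^3(A,R_A)=\mathbb Z_p$ with trivial action. This is case (b).

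If $\mathcal T_i$ is nonempty, its members are infinite, because $A$ is torsion-free. Both outer terms of the exact sequence

$$\bigoplus_{T\in\mathcal T_i}(R_A)^T\to\operatorname{Hom}(\Delta_{Y_0},R_A)\to H^1(A,R_A)$$

therefore vanish. Together with (7), this says that $(A,\mathcal T_i)$ is an orientable PD³ pair. This is case (c). ∎

## 7. Proofs of Corollary B and Theorem C

The following criterion is a relative form of the approach in [KZ].

**Proposition 7.1.** *Let $M$ be a compact connected 3-manifold, or one of the spaces in Theorem A. Assume that no boundary component is a sphere or a projective plane, and that $M$ is orientable if $2\notin\pi$. Let $(G,\mathcal S)$ be its pro-$\pi$ completion, and let $p\in\pi$.*

*If $p^\infty$ divides $|G|$ and $H^1(G,R)=0$, then $\mathcal C(M)$ is a resolution of $\mathbb Z_p$ and $(G,\mathcal S)$ is a PD³ pair at $p$. The condition on $|G|$ is automatic if $\partial M\ne\emptyset$.*

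*Proof.* The orientation character factors through $G$, so duality holds with coefficients in $R$, with the action twisted by this character.

In an orientable example, the kernel of $H_1(\partial M;\mathbb Q)\to H_1(M;\mathbb Q)$ is isotropic for the intersection form. So every boundary component of positive genus has nonzero image. Apply this to $M$ or to its orientation cover. It shows that an open subgroup of each $S_j$ maps nontrivially to $\mathbb Z_p$. Thus $p^\infty$ divides $|S_j|$, and $H^0(\partial M;R)=0$.

The hypotheses give $H^i(M;R)=0$ for $i\le1$. Hence also $H^i(M,\partial M;R)=0$ for $i\le1$. By duality, $H_i(M;R)$ and $H_i(M,\partial M;R)$ vanish for $i\ge2$. With (3), this shows that $\mathcal C(M)$ is a resolution. In the closed case, $H^i(G,R)\cong H_{3-i}(M;R)$, and we are done.

If $\partial M\ne\emptyset$, the only homology of $\mathcal C(M,\partial M)$ is $\Delta_Y$, in degree 1. Splitting off the surjection $\mathcal C_1\to\mathcal C_0$ gives a finitely generated projective resolution of $\Delta_Y$. For every module $B$ we obtain

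$$\operatorname{Ext}^i(\Delta_Y,B)=H^{i+1}(M,\partial M;B).$$

This vanishes for $i>2$. For $B=R$ it is $H_{2-i}(M;R)$, which is $\mathbb Z_p$ for $i=2$ and zero otherwise. ∎

### Proof of Corollary B

We use the following facts from [W1, §5.1]. The ambient group $A$ of a pro-$p$ PD³ pair with nonempty peripheral family is of type $\mathrm{FP}_\infty$ and has cohomological dimension 2. Its peripheral subgroups are PD² groups, orientable if the pair is. By duality, $H^0(A,\Lambda_A)=H^1(A,\Lambda_A)=0$, as for a PD³ group.

(1) By Theorem A and (F1), every $H^j(G,k)$ is finite, so $G$ is of type $\mathrm{FP}_\infty$. Consider the kernel of the map from $G$ to the direct product of the finite factors. By (F2), it is a free product of a free group and subgroups of conjugates of the infinite $G_i$. So it has cohomological dimension at most 3. If $\operatorname{cd}G$ is finite, it equals that of any open subgroup.

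(2) The "if" direction follows from Propositions 5.2 and 7.1. Conversely, for a PD³ pair we have $H^0(G,\Lambda)=H^1(G,\Lambda)=0$. So $G$ is infinite and is not $\mathbb Z_p$. Also $\operatorname{Hom}(I_G,\Lambda)\cong\Lambda$ is indecomposable. Every nonzero summand of $I_G$ has a nonzero map to $\Lambda$, so $I_G$ is indecomposable. Hence $G$ is freely indecomposable.

(3) By (F2), $S_j$ is a free product of a free group and finitely many conjugates of members of the $\mathcal T_i$.

(4) Meridians generate $H_1(M;k)$, so $H^1(M;k)\to H^1(\partial M;k)$ is injective. By duality, $H_2(\partial M;k)\to H_2(M;k)$ is onto. By (3), so is $H_2(M;k)\to H_2(G,k)$. Hence

$$\bigoplus_jH_2(S_j,k)\to H_2(G,k)=\bigoplus_iH_2(G_i,k)$$

is onto. By (F2), its image lies in the sum of the terms with $\mathcal T_i\ne\emptyset$. Every $H_2(G_i,k)$ is nonzero, since $G_i$ is not free. So every factor is of type (c), and $\operatorname{cd}G\le2$. ∎

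### Proof of Theorem C

The hypotheses exclude spheres and projective planes from the boundary. It suffices to verify the conditions of Proposition 7.1. The comparison of cohomology then follows, because $M$ is aspherical and $\mathcal C(M)$ is a resolution.

**The case $N=M$.** Let $\Gamma_0$ be the given residually $p$ subgroup. It is infinite, and its pro-$p$ completion is a quotient of an open subgroup of $G$. So $p^\infty$ divides $|G|$.

Suppose that $H^1(G,\Lambda)\ne0$. By Lemma 3.5(d), there is an orientation-preserving subgroup $\Gamma'\le\Gamma_0$ of finite index whose pro-$p$ completion has the form $\mathbb Z_p\amalg H$. The group $\Gamma'$ embeds in this completion. If $H=1$, then $\Gamma'\cong\mathbb Z$. This is impossible, because $\Gamma'$ has cohomological dimension 3 or contains $\mathbb Z^2$. So $H\ne1$.

Choose a descending chain of open normal subgroups $V_n$ of $\mathbb Z_p\amalg H$ with trivial intersection, none containing $H$. Let $m_n$ be their indices. By the Kurosh theorem for open subgroups [RZ, Theorem 9.1.9], $V_n$ has a free factor that is free of rank

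$$1+m_n-\frac{m_n}{[H:H\cap V_n]}\ \ge\ \frac{m_n}{2}.$$

The groups $\Gamma'\cap V_n$ form a chain of normal subgroups of index $m_n$ in $\Gamma'$, with trivial intersection. Their pro-$p$ completions are the $V_n$, so their rational first Betti numbers are at least $m_n/2$.

Lück's theorem [Lü] says that the normalised Betti numbers along such a chain converge to the $L^2$-Betti number. Hence $b_1^{(2)}(\Gamma')\ge1/2$. But a compact orientable aspherical 3-manifold with empty or toroidal boundary has vanishing $L^2$-Betti numbers, by Lott and Lück [LL] and geometrisation. This contradiction gives $H^1(G,\Lambda)=0$, and hence $H^1(G,R)=0$.

**The case $N=M\cup_{\partial M}M'$, where $M'$ is a second copy of $M$.** The double $N$ is closed and aspherical. Let $D$ be the pro-$\pi$ completion of $\pi_1N$. By the first case, $H_2(N;R_D)=0$.

Both halves are retracts of $N$, so their completions embed in $D$. By (3) and exactness of induction, $H_1(M';R_D)=0$. Excision and the exact sequence of the pair $(N,M')$ give

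$$\operatorname{Ind}_G^DH_2(M,\partial M;R_G)=H_2(N,M';R_D)=0.$$

Induction is faithful, so $H_2(M,\partial M;R_G)=0$. By duality, $H^1(G,R_G)=0$. ∎

## 8. Remarks on sharpness

**Free products cannot be avoided in Theorem A, even for hyperbolic manifolds.** Connected sums realise free products of all three types of factor. Every closed orientable 3-manifold is homology cobordant to a hyperbolic one [My], and homology cobordisms preserve pro-$p$ completions [St]. For example, $\mathbb Z_p^3\amalg\mathbb Z_p^3\amalg\mathbb Z/p$ is the pro-$p$ completion of a closed hyperbolic 3-manifold group.

**The double cannot be replaced by $M$ in Theorem C.** Take the product of a pair of pants with an interval. Attach solid tori along its three vertical annuli, with winding numbers 2, 2 and 3. The result is aspherical with incompressible boundary. Its fundamental group is Baumslag's parafree group $\langle a,b,c\mid a^2b^2c^3\rangle$ [Ba], which is residually $p$ for every $p$. Its pro-$p$ completion is free of rank 2, so it is not the ambient group of a PD³ pair.

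Theorem A does not assert that each factor is itself the completion of a 3-manifold group.

## References

[AF] M. Aschenbrenner, S. Friedl, *3-manifold groups are virtually residually $p$*, Mem. Amer. Math. Soc. 225 (2013).

[Ba] G. Baumslag, *Parafree groups*, Progr. Math. 248, Birkhäuser (2005), 1–14.

[BLS] I. Blomer, P. Linnell, T. Schick, *Galois cohomology of completed link groups*, Proc. Amer. Math. Soc. 136 (2008), 3449–3459.

[HK] J. Hillman, D. Kochloukova, *Pro-$p$ completions of $PD_n$-groups*, arXiv:2205.06155.

[HR] W. Herfort, L. Ribes, *Subgroups of free pro-$p$-products*, Math. Proc. Cambridge Philos. Soc. 101 (1987), 197–206.

[Ko] T. Koberda, *Residual properties of 3-manifold groups I: fibered and hyperbolic 3-manifolds*, arXiv:0910.2035.

[KZ] D. Kochloukova, P. Zalesskii, *Profinite and pro-$p$ completions of Poincaré duality groups of dimension 3*, Trans. Amer. Math. Soc. 360 (2008), 1927–1949.

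[LL] J. Lott, W. Lück, *$L^2$-topological invariants of 3-manifolds*, Invent. Math. 120 (1995), 15–60.

[Lü] W. Lück, *Approximating $L^2$-invariants by their finite-dimensional analogues*, Geom. Funct. Anal. 4 (1994), 455–481.

[Ma] J. MacQuarrie, *Modular representations of profinite groups*, J. Pure Appl. Algebra 215 (2011), 753–763.

[My] R. Myers, *Homology cobordisms, link concordances, and hyperbolic 3-manifolds*, Trans. Amer. Math. Soc. 278 (1983), 271–288.

[NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

[Q] D. Quillen, *The spectrum of an equivariant cohomology ring I*, Ann. of Math. 94 (1971), 549–572.

[RZ] L. Ribes, P. Zalesskii, *Profinite Groups*, Springer, 2000.

[Sch] C. Scheiderer, *The structure of some virtually free pro-$p$ groups*, Proc. Amer. Math. Soc. 127 (1999), 695–700.

[St] J. Stallings, *Homology and central series of groups*, J. Algebra 2 (1965), 170–181.

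[T] V. Turaev, *Three-dimensional Poincaré complexes: homotopy classification and splitting*, Math. USSR-Sb. 67 (1990), 261–282.

[Wa] C. T. C. Wall, *Poincaré complexes I*, Ann. of Math. 86 (1967), 213–245.

[We] T. Weigel, *On profinite groups with finite abelianizations*, Selecta Math. 13 (2007), 175–181.

[WZ] T. Weigel, P. Zalesskii, *Virtually free pro-$p$ products*, Israel J. Math. 221 (2017); arXiv:1305.4887v3.

[W1] G. Wilkes, *Relative cohomology theory for profinite groups*, arXiv:1710.00730. Numbering refers to the October 2017 version.

[W2] G. Wilkes, *Virtual pro-$p$ properties of 3-manifold groups*, arXiv:1607.04088.

[Wi] K. Wingberg, *On the theory of ends of a pro-$p$ group*, arXiv:1305.0634v2.
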